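\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newenvironment{stmt}{\par\medskip\refstepcounter{equation}\noindent
{\bf(\theequation)}\ \itshape}{\par\medskip}
\newcommand{\re}[1]{{\rm\bf(\ref{#1})}}
\newcommand{\pf}{{\em Proof}}
\newcommand{\fp}{\ $\Box$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P}
\newcommand{\La}{\Lambda}
\newcommand{\co}{\mathcal O}
\newcommand{\cj}{\mathcal J}
\newcommand{\cm}{\mathcal M}
\newcommand{\be}{\mathbf E}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\noindent
{\LARGE\bf Symmetric functions, linear systems}\\[4pt]
{\LARGE\bf and Thaddeus's formula}

\setcounter{section}{-1}
\begin{center}
Claude\\
Autonomous unpublished manuscript
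\end{center}
\section{Introduction}

Fix a smooth complex projective curve $X$ of genus $g\ge2$, with canonical
bundle $K$, and a line bundle $\La$ of degree $d\ge3$. The system $|K\La|$
embeds $X$ in $\Pj H^1(\La^{-1})$, and for $m,n\ge0$ we may ask for the
dimension of
$$V_{m,n}=H^0(\Pj H^1(\La^{-1});\co(m+n)\otimes\mathcal I_X^n).$$
The main theorem of Thaddeus \cite{t}, restated in \re{main} below, gives this
dimension as a residue when $m(d-2)-2n>-d+2g-2$, and says that it is zero when
$d\ge2g$ and $m(d-2)-2n<0$. The rank 2 Verlinde formula is a consequence. His
proof constructs moduli spaces of stable pairs, joins them by flips, finds
their ample cones, and follows an Euler characteristic through the flips; the
resulting sum was evaluated by Zagier.

We prove the whole theorem on a single symmetric product of $X$. There are
three steps.

1. Polarization turns $V_{m,n}$ into the space of symmetric sections of a line
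bundle on $X^{m+n}$ which vanish when $m+1$ of the points collide. The local
structure of this condition is an elementary matter of symmetric polynomials.

2. A symmetric function vanishes at these collisions exactly when it is
square-integrable against a certain power of the discriminant. So Nadel's
theorem removes the higher cohomology. The positivity it requires turns out to
be Thaddeus's inequality.

3. Restricting to collisions at a moving point of $X$ gives a linear recursion,
and this yields a first-order differential equation for the generating function
of the Euler characteristics. The solution is $A^dB^{g-1}$, where $A$ is an
eigenvalue of an explicit matrix of size $m+1$ and $B$ is the squared length of
its eigenvector.

These steps occupy \S\S1, 2 and 3 respectively, and \S4 assembles the theorem.
The substantial results quoted are Nadel vanishing and
Grothendieck--Riemann--Roch. We need no moduli of bundles or pairs, no
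invariant theory and no wall-crossing, and we never have to know the Todd class
of a symmetric product. In \S5 we deduce the Verlinde formula; moduli of
bundles enter only there, where the statement calls for them.

Several ingredients are borrowed. The spaces of symmetric functions in \S1 are
those of Feigin and Stoyanovsky \cite{fs,sf}, and their exact sequence is dual
to one of Capparelli, Lepowsky and Milas \cite{clm}. The isomorphism in \S5 is
Bertram's \cite{b}, and the last residue calculation is Zagier's. All are
proved here. An appendix, \S6, says more about these and other debts.

As to notation, $X_N$ is the $N$th symmetric product, $\pi$ is whichever
projection is at hand, and $\Pj$ denotes a space of lines. We put $L=K\La$ and
$H=H^1(\La^{-1})=H^0(L)^*$. For $x\in X$, $\xi_x\in H$ is evaluation at $x$,
defined up to a scalar; it spans the kernel of $H\to H^1(\La^{-1}(x))$. The
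integer $m\ge0$ is fixed throughout. The assumption $d\ge3$ costs nothing,
since either hypothesis of the theorem implies it.

\section{Collision ideals on symmetric products}

Let $L_N$ be the line bundle on $X_N$ whose sections are the symmetric sections
of $L^{\boxtimes N}$ on $X^N$. Let $\cj_N\subset\co_{X_N}$ be the ideal of
functions vanishing at every divisor which has a point of multiplicity $>m$.

\begin{stmt}\label{polar}
Let $N=m+n$. A form $f$ of degree $N$ on $H$ lies in $V_{m,n}$ if and only if
$f(\xi+c\,\xi_x)$ has degree $\le m$ in $c$ for all $\xi\in H$ and $x\in X$.
Moreover $V_{m,n}=H^0(X_N;L_N\otimes\cj_N)$.
\end{stmt}

\pf. As $X$ is smooth, $f$ lies in $\mathcal I_X^n$ if and only if it has
multiplicity $\ge n$ at each point of $X$. This is the first assertion. In
terms of the symmetric $N$-linear form $\tilde f$ polarizing $f$, it says that
$\tilde f$ vanishes whenever $m+1$ of its arguments are the same $\xi_x$. Since
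the vectors $\xi_y$ span $H$, the remaining arguments may be taken among them.
Finally, by the K\"unneth formula, symmetric $N$-linear forms on $H$ are the
same as symmetric sections of $L^{\boxtimes N}$, the value at $(x_1,\dots,x_N)$
being $\tilde f(\xi_{x_1},\dots,\xi_{x_N})$. \fp

To study $\cj_N$ locally we add a condition at the origin. For $0\le l\le m$,
let $W_{N,l}$ be the space of symmetric polynomials in $y_1,\dots,y_N$ which
vanish when $m+1$ variables are equal, and also when $l+1$ variables are zero.
Put $W_{N,-1}=0$. The second condition is redundant for $l=m$, and
$W_{N,l}=W_{N,l-1}$ for $l>N$. For $0\le l\le\min(m,N)$ and $f\in W_{N,l}$, put
$$\rho f=\frac{f(y_1,\dots,y_{N-l},0,\dots,0)}{y_1\cdots y_{N-l}}.$$
This is a polynomial, by the second condition.

\begin{stmt}\label{rho}
The map $\rho$ takes $W_{N,l}$ into $W_{N-l,m-l}$, and its kernel is
$W_{N,l-1}$.
\end{stmt}

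\pf. The kernel is clear, and $\rho f$ vanishes when $m+1$ variables are equal,
by continuity from the case where no variable is zero. It remains to show that
$\rho f$ vanishes when $s=m-l+1$ variables are zero. This is vacuous unless
$N\ge m+1$. Give $y_{m+2},\dots,y_N$ nonzero values, and regard $f$ as a
polynomial in the elementary symmetric functions $e_1,\dots,e_{m+1}$ of
$y_1,\dots,y_{m+1}$. When $e_s=\dots=e_{m+1}=0$, at least $l+1$ of these
variables are zero, so $f=0$. Thus
$$f=e_sf_s+\dots+e_{m+1}f_{m+1}$$
for some polynomials $f_j$. Setting all $m+1$ variables equal to $y$ gives
$0=\binom{m+1}{s}f_s(0)\,y^s+O(y^{s+1})$, so $f_s(0)=0$. Setting instead the
last $l$ of them equal to zero gives $f=y_1\cdots y_sf_s$. Hence $\rho f$
vanishes at $y_1=\dots=y_s=0$. \fp

There is an easy way to write down elements of $W_{N,l}$. For a set $S$ of
variables, let $\delta(S)$ be the product of their differences. Given symmetric
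polynomials $q_1,\dots,q_m$ in $N_1,\dots,N_m\ge0$ variables, with
$\sum N_b=N$, put
$$[q_1,\dots,q_m]=\sum\ \prod_{b=1}^m\delta(S_b)^2\,q_b(S_b),$$
the sum running over the ordered partitions $(S_1,\dots,S_m)$ of the $N$
variables with $|S_b|=N_b$. Write $eq$ for the product of a polynomial $q$ with
all of its variables. Let $U_{N,l}$ be the span of the brackets in which at
least $m-l$ entries have the form $eq$. By the pigeonhole principle,
$U_{N,l}\subset W_{N,l}$.

\begin{stmt}\label{span}
For $0\le l\le m$ we have $W_{N,l}=U_{N,l}$, and the maps in \re{rho} are onto.
\end{stmt}

\pf. First, $\rho$ maps $U_{N,l}$ onto a space containing $U_{N-l,m-l}$.
Indeed, the order of the entries in a bracket is immaterial, so the latter is
spanned by the $[eq_1,\dots,eq_l,q_{l+1},\dots,q_m]$. For $b\le l$, choose a
symmetric $\tilde q_b$ in one more variable which reduces to $q_b$ when that
variable is zero. Then
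$$\rho\,[\tilde q_1,\dots,\tilde q_l,eq_{l+1},\dots,eq_m]
=l!\,[eq_1,\dots,eq_l,q_{l+1},\dots,q_m].$$
For a term on the left survives only if the $l$ zeros fall one into each of
$S_1,\dots,S_l$, and $\delta(S\cup\{0\})^2=\delta(S)^2\prod_{y\in S}y^2$.

Now let $f\in W_{N,l}$ be homogeneous. We show that $f\in U_{N,l}$ by induction
on $N+\deg f$, and then on $l$. The case $N=0$ is trivial, and if $l>N$ then
$f\in W_{N,l-1}$ already. Otherwise $\rho f$, if nonzero, has
$(N-l)+\deg\rho f=\deg f<N+\deg f$, so it lies in $U_{N-l,m-l}$. Hence
$\rho f=\rho f'$ for some $f'\in U_{N,l}$, which we may take homogeneous of the
same degree as $f$. Then $f-f'\in W_{N,l-1}$, so it is zero if $l=0$, and lies
in $U_{N,l-1}\subset U_{N,l}$ if $l>0$. This proves the first assertion, and
the second now follows from the previous paragraph. \fp

Next we let the origin move. Let $\Delta\subset X\times X_N$ be the universal
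divisor. Let $\cj_{N,l}$ be the ideal of functions on $X\times X_N$ vanishing
at those $(x,D)$ for which $D$ has multiplicity $>m$ somewhere or multiplicity
$>l$ at $x$. Thus $\cj_{N,-1}=0$, and $\cj_{N,m}$ is the pullback of $\cj_N$.
Define $\iota:X\times X_{N-l}\to X\times X_N$ by $\iota(x,D)=(x,D+lx)$.

\begin{stmt}\label{seq}
For $0\le l\le m$ there is an exact sequence
$$0\longrightarrow\cj_{N,l-1}\longrightarrow\cj_{N,l}\longrightarrow
\iota_*\big(\cj_{N-l,m-l}(-\Delta)\big)\longrightarrow0,$$
where the surjection is restriction along $\iota$, and the last term is zero if
$l>N$.
\end{stmt}

\pf. This may be checked analytically near each $(x,D)$. A neighbourhood of the
finite set underlying $x+D$ is isomorphic to an open subset of $\C$, so we may
replace $X$ by $\C$. If $D=\sum x_i$, use as coordinates $x$ and the elementary
symmetric functions of $y_i=x_i-x$. Then $\cj_{N,l}$ is given by the ideal
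$\C[x]\otimes W_{N,l}$, and $\Delta$ by the product of the $y_i$. So the result
is \re{rho} and \re{span} tensored with $\C[x]$. \fp

\section{Their higher cohomology}

We use Nadel's theorem in the following form \cite[9.3.D and 9.4.8]{l}. Let
$\Gamma$ be an effective divisor on a smooth projective variety $Y$, with local
equation $\delta$, and let $\gamma>0$ be rational. The {\em multiplier ideal}
$\cm$ of $\gamma\Gamma$ consists of the germs $f$ for which
$|f|^2|\delta|^{-2\gamma}$ is locally integrable. If $\mathcal A$ is a line
bundle and $c_1(\mathcal A)-\gamma\Gamma$ is ample, then
$H^i(Y;K_Y\otimes\mathcal A\otimes\cm)=0$ for $i>0$.

Integrability will be tested by a familiar power-counting argument.

\begin{stmt}\label{power}
Let $a_{ij}$ be real numbers such that $\sum_{i<j,\ i,j\in S}a_{ij}>1-|S|$ for
every $S\subset\{1,\dots,N\}$ with $|S|\ge2$. Then
$\prod_{i<j}|y_i-y_j|^{2a_{ij}}$ is locally integrable on $\C^N$.
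\end{stmt}

\pf. Given distinct points $y_i$, join them into a tree in $N-1$ steps, each
time adding a shortest edge between two different components. There are
finitely many possible sequences of edges, so consider the region on which a
given one occurs. Let $w_p=y_i-y_j$ for the $p$th edge $ij$. Then
$y_1,w_1,\dots,w_{N-1}$ are linear coordinates, and
$|w_1|\le\dots\le|w_{N-1}|$. If any $i$ and $j$ first become connected at step
$p$, then $|w_p|\le|y_i-y_j|\le N|w_p|$. So the integrand is at most a constant
times $\prod|w_p|^{2b_p}$, where $b_1+\dots+b_p$ is the sum of the $a_{ij}$
over pairs connected after $p$ steps. Applying the hypothesis to the components
at that stage gives $b_1+\dots+b_p>-p$. These inequalities make the integrals
over $w_1,w_2,\dots$, taken in turn, converge. \fp

\begin{stmt}\label{mult}
Let $m\ge1$, let $\Gamma\subset X^N$ be the sum of the diagonals $\Gamma_{ij}$
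for $i<j$, and let $\gamma=2/(m+1)$. The symmetric functions in the multiplier
ideal $\cm$ of $\gamma\Gamma$ are exactly those in $\cj_N$.
\end{stmt}

\pf. Again we may replace $X$ by $\C$, so that $\delta=\prod_{i<j}(y_i-y_j)$.
Near a general point of the locus $y_1=\dots=y_{m+1}$, the function
$|\delta|^{-2\gamma}$ is comparable to one which is homogeneous of degree $-2m$
in the $m$ complex transverse coordinates. It is therefore not integrable
there. So every germ in $\cm$ vanishes on this locus.

Conversely, by \re{span} the ideal $\cj_N$ is generated by sums of multiples of
products $\prod_{b=1}^m\delta(S_b)^2$, so it suffices to show that such a
product lies in $\cm$. Apply \re{power} with $a_{ij}=2-\gamma$ if $i$ and $j$
lie in the same $S_b$, and $a_{ij}=-\gamma$ otherwise. If $S$ has $s\ge2$
elements, $s_b$ of them in $S_b$, the required inequality is
$$\sum s_b(s_b-1)-\frac{s(s-1)}{m+1}>1-s,\qquad\text{that is,}\qquad
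(m+1)\Big(\sum s_b^2-1\Big)>s(s-1).$$
For $s\le m$ this follows from $\sum s_b^2\ge s$. For $s\ge m+1$ it follows
from $\sum s_b^2\ge s^2/m$, which makes the left side greater than $s^2-(m+1)$.
\fp

\begin{stmt}\label{van}
If $(m+1)d>2(N+g-1)$, then $H^i(X_N;L_N\otimes\cj_N)=0$ for $i>0$.
\end{stmt}

\pf. If $N=0$ then $X_N$ is a point, and if $m=0<N$ then $\cj_N=0$. So let
$m,N\ge1$. Let $\eta_i\in H^2(X^N)$ be the class of a point on the $i$th factor,
so that $\eta=\sum\eta_i$ is ample. By the K\"unneth decomposition of the
diagonal, the principal polarization pulls back under the sum map
$X^N\to\mathrm{Pic}^NX$ to
$$\theta=g\eta+\sum_{i<j}(\eta_i+\eta_j-\Gamma_{ij})=(N+g-1)\eta-\Gamma.$$
This class is nef, so
$$c_1(\La^{\boxtimes N})-\gamma\Gamma=\big(d-\gamma(N+g-1)\big)\eta+\gamma\theta$$
is ample. Since $K_{X^N}\otimes\La^{\boxtimes N}\cong L^{\boxtimes N}$, Nadel's
theorem shows that $L^{\boxtimes N}\otimes\cm$ has no higher cohomology. The
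same then holds for its direct image under the finite map $X^N\to X_N$. By
\re{mult}, $L_N\otimes\cj_N$ is the invariant part of that direct image, and
hence a direct summand. \fp

\section{Their Euler characteristics}

In this section there is no restriction on $N$. We will determine
$$Z(z)=\sum_{N\ge0}\chi(X_N;L_N\otimes\cj_N)\,z^N$$
by pushing \re{seq} down to $X$. Write $\partial=z\,d/dz$, and let
$\ep\in H^2(X)$ be the class of a point, so that $\ep^2=0$. For $\nu\in\Z$
define a vector $u(\nu)$, with entries in $\Q[\ep][[z]]$, by
$$u_j(\nu)=\sum_{N\ge0}z^N\ch\pi_!\big(L_N\otimes\cj_{N,m-j}(\nu\Delta)\big),
\qquad 0\le j\le m,$$
where $\pi:X\times X_N\to X$. Each entry is congruent to $1$ modulo $z$.

\begin{stmt}\label{grr}
Each coefficient of $u_0(\nu)$ is a polynomial in $\nu$. We have $u_0(0)=Z$,
and the coefficient of $\ep\nu$ in $u_0(\nu)$ is $\partial Z$.
\end{stmt}

\pf. Let $\tau=\ch(L_N\otimes\cj_N)\td X_N$, so that
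$\int_{X_N}\tau=\chi(L_N\otimes\cj_N)$. By Grothendieck--Riemann--Roch, the
coefficient of $z^N$ in $u_0(\nu)$ is $\pi_*(\tau e^{\nu\Delta})$. This gives
the first two assertions. The coefficient of $\ep\nu$ in it is
$\int_{X\times X_N}\tau\Delta$, which is $N\int_{X_N}\tau$ because
$\Delta\to X_N$ has degree $N$. \fp

Let $T(z)$ be the matrix, indexed by $0\le i,j\le m$, with entry $z^j$ if
$i+j\le m$ and $0$ otherwise.

\begin{stmt}\label{rec}
We have $u(\nu)=T(z_\nu)\,u(\nu-1)$, where
$z_\nu=z\big(1+(d-(2g-2)(\nu-1))\ep\big)$.
\end{stmt}

\pf. We have $\iota^*L_N=L^l\boxtimes L_{N-l}$. Also
$\iota^*\co(\Delta)=K^{-l}(\Delta)$, since the diagonal of $X\times X$ has
normal bundle $K^{-1}$. Tensor \re{seq} with $L_N(\nu\Delta)$ and apply
$\ch\pi_!$. As $z_\nu=z\ch(LK^{-\nu})$, the projection formula gives
$$u_{m-l}(\nu)-u_{m-l+1}(\nu)=z_\nu^l\,u_l(\nu-1),$$
with $u_{m+1}=0$. The sum over $0\le l\le m-i$ is the $i$th row of the
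statement. \fp

The matrix $T(z)$ has an explicit eigenvector. Make the invertible change of
formal variable
$$z=\frac t{r^2},\qquad r=\frac{1-t^{m+2}}{1-t^{m+1}},$$
put $P(t)=1-(2m+3)(1-t)t^{m+1}-t^{2m+3}$, and define power series in $z$, all
with constant term $1$, by
$$A=\frac{1-t^{m+1}}{(1-t)\,r^m},\qquad
B=\frac{P(t)}{(1-t)(1-t^{m+1})^2},\qquad
v_j=r^j\,\frac{1-t^{m+1-j}}{1-t^{m+1}}\quad(0\le j\le m).$$

\begin{stmt}\label{eig}
We have $v_0=1$, $T(z)v=Av$, and $\sum_jz^jv_j^2=B$.
\end{stmt}

\pf. Put $v_{m+1}=0$. The identity
$$(1-t^{j+1})-r(1-t^j)=\frac{(1-t)(t^j-t^{m+1})}{1-t^{m+1}}$$
gives $A(v_{m-j}-v_{m-j+1})=z^jv_j$. Summing over $0\le j\le m-i$ gives
$Av_i=(Tv)_i$. Finally,
$$(1-t^{m+1})^2\sum_{j=0}^mz^jv_j^2=\sum_{j=0}^m(t^j-2t^{m+1}+t^{2m+2-j})
=\frac{1-t^{2m+3}}{1-t}-(2m+3)t^{m+1},$$
which is $P(t)/(1-t)$. \fp

\begin{stmt}\label{gen}
$Z=A^dB^{g-1}$.
\end{stmt}

\pf. Put $w(\nu)=u(\nu)/u_0(\nu)$ and $\lambda(\nu)=u_0(\nu)/u_0(\nu-1)$. Then
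\re{rec} becomes
\begin{equation}\label{norm}
\lambda(\nu)\,w(\nu)=T(z_\nu)\,w(\nu-1),\qquad w_0(\nu)=1\qquad(\nu\in\Z).
\end{equation}
Such a system has at most one solution for any given sequence of arguments
$z_\nu$ divisible by $z$. Indeed, if all the $w(\nu)$ are known modulo $z^s$,
then the right sides are known modulo $z^{s+1}$. Hence so are their $0$th
entries $\lambda(\nu)$, which are units, and so are the $w(\nu)$.

We use this uniqueness twice. Modulo $\ep$ every $z_\nu$ equals $z$, so
$w(\nu)\equiv v$ modulo $\ep$, by \re{eig}. Next, the substitution
$z\mapsto z(1+(2g-2)\ep)$ takes $z_\nu$ to $z_{\nu-1}$ for every $\nu$, so it
takes $w(\nu)$ to $w(\nu-1)$. Together these give
\begin{equation}\label{shift}
w(\nu-1)=w(\nu)+(2g-2)\,\ep\,\partial v.
\end{equation}

The matrix $T(1)$ is symmetric and invertible, so
$\langle a,b\rangle=a^{\mathsf T}T(1)^{-1}b$ is a symmetric bilinear form with
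constant coefficients. Since $\langle a,T(z)b\rangle=\sum z^ja_jb_j$, the
matrix $T(z)$ is self-adjoint, and $\langle v,v\rangle=B/A$ by \re{eig}. Pair
\re{norm} with $v(z_\nu)$ and use \re{shift}:
$$\lambda(\nu)\,\langle v(z_\nu),w(\nu)\rangle
=A(z_\nu)\Big(\langle v(z_\nu),w(\nu)\rangle
+(2g-2)\,\ep\,\langle v,\partial v\rangle\Big).$$
Here $\langle v(z_\nu),w(\nu)\rangle\equiv B/A$ modulo $\ep$, and
$2\langle v,\partial v\rangle=\partial(B/A)$. Dividing, and expanding
$A(z_\nu)$ in $\ep$, we find
$$\lambda(\nu)=A\Big(1+\ep\big(d-(2g-2)(\nu-1)\big)\,\partial\log A
+\ep\,(g-1)\,\partial\log(B/A)\Big).$$
Hence for $\nu\ge0$,
$$u_0(\nu)=Z\,\lambda(1)\cdots\lambda(\nu)
=ZA^\nu\Big(1+\ep\nu\,\partial\log(A^dB^{g-1})
-\ep\nu^2(g-1)\,\partial\log A\Big).$$
The coefficient of each $z^N$ on either side is a polynomial in $\nu$, so we
may compare coefficients of $\ep\nu$. By \re{grr}, this gives
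$\partial Z=Z\,\partial\log(A^dB^{g-1})$. Both $Z$ and $A^dB^{g-1}$ have
constant term $1$, so they are equal. \fp

\section{Thaddeus's formula}

One piece is still missing, the vanishing of $V_{m,n}$ when $n$ is large. It
comes from restricting to rational curves.

\begin{stmt}\label{zero}
If $d\ge2g$ and $2(m+n)>dm$, then $V_{m,n}=0$.
\end{stmt}

\pf. A nonzero $s\in H^0(\La)$, with divisor $D$, gives a sequence
$0\to\La^{-1}\to\co\to\co_D\to0$, and hence an exact sequence
$$0\longrightarrow\C\longrightarrow H^0(\co_D)\longrightarrow H
\stackrel{s}{\longrightarrow}H^1(\co)\longrightarrow0.$$
The kernels $H_D\subset H$ of the last map form a vector bundle over $|\La|$.
They cover $H$: since $\dim H^0(\La)>g$, every $\xi$ is killed by some $s\ne0$.
As $|\La|$ has no base points, its general member is reduced. So it suffices to
show that any $f\in V_{m,n}$ vanishes on $H_D$ when $D=x_1+\dots+x_d$ is
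reduced.

By the exact sequence, $H_D$ is then spanned by the $\xi_{x_i}$, and these can
be scaled to have sum zero. For distinct nonzero $a_1,\dots,a_d\in\C$, consider
the rational function of $c$
$$f\Big(\sum_i\frac{\xi_{x_i}}{c-a_i}\Big).$$
By \re{polar} it has a pole of order at most $m$ at each $a_i$. The argument of
$f$ is $O(c^{-2})$ at infinity, so the function vanishes there to order at
least $2(m+n)>dm$. It is therefore identically zero. Taking $c=0$ and varying
the $a_i$ shows that $f$ vanishes on a dense subset of $H_D$. \fp

We have now everything needed for the main theorem of \cite{t}.

\begin{stmt}\label{main}
For $m,n\ge0$, put $h=(d-2)m-2n$, $h'=-h-d+2g-2$, and
$$F(t)=\frac{(1-t^{m+2})^{-h-1}(1-t^{m+1})^{-h'-1}}{(1-t)^{d+g-1}\,t^{m+n}}
\Big(1-(2m+3)(1-t)t^{m+1}-t^{2m+3}\Big)^g.$$
If $h>-d+2g-2$, then
$$\dim V_{m,n}=\Res_{t=0}\frac{F(t)\,dt}{t}.$$
If $d\ge2g$ and $h<0$, then $V_{m,n}=0$.
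\end{stmt}

\pf. Let $N=m+n$, so that $h=dm-2N$. The second assertion is \re{zero}. The
hypothesis of the first is that of \re{van}. So by \re{polar}, \re{van} and
\re{gen},
$$\dim V_{m,n}=\chi(X_N;L_N\otimes\cj_N)
=\Res_{z=0}\frac{A^dB^{g-1}}{z^N}\,\frac{dz}z.$$
Now change variables to $t$. We have
$$\frac{dz}z=\Big(1-\frac{2(m+1)t^{m+1}}{1-t^{m+1}}
+\frac{2(m+2)t^{m+2}}{1-t^{m+2}}\Big)\frac{dt}t
=\frac{P(t)}{(1-t^{m+1})(1-t^{m+2})}\,\frac{dt}t,$$
and the powers of $r$ in $A^dz^{-N}$ combine to $r^{-h}$. Hence
\begin{equation}\label{form}
\frac{A^dB^{g-1}}{z^N}\,\frac{dz}z=\frac{F(t)\,dt}t,
\end{equation}
and the result follows. \fp

\section{The Verlinde formula}

Let $M$ be the moduli space of semistable rank 2 bundles with determinant
$\La$. We take as known the facts which set up the problem \cite{dn,n}. The
variety $M$ is irreducible, normal and projective. Its stable locus $M^s$ is
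open, dense and smooth, and has a universal bundle locally in the \'etale
topology. For $k\ge0$ with $kd$ even, there is a line bundle $\co(k\Theta)$ on
$M$ whose pullback to the base of any family $\be$ of such semistable bundles
is, functorially,
$$\Theta_k(\be)=(\det\pi_!\be)^{-k}\otimes(\det\be_{x_0})^{k(d/2+1-g)},$$
where $x_0\in X$ is a base point. This is the normalization of \cite{t}.

Twisting the bundles by $\co(x_0)$ raises $d$ by $2$ and changes neither $M$
nor $\co(k\Theta)$, so {\em we assume in this section that $d>4g$}. Then
$H^1(E(-D))=0$ for $E$ semistable and $\deg D\le2$. It follows that in
$\Pj H^0(E)$ the sections with a zero have codimension $\ge1$, and those with
two zeros or a double zero have codimension $\ge2$.

\begin{stmt}\label{bert}
{\rm(Bertram \cite{b})} If $kd$ is even, then
$H^0(M;\co(k\Theta))\cong V_{k,k(d/2-1)}$.
\end{stmt}

\pf. The space $\Pj H$ carries the universal extension
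$0\to\co\to\be\to\La(-1)\to0$, for which $\Theta_k(\be)=\co(kd/2)$. Its
semistable locus $\Pj^\circ$ has a map $\varphi$ to $M$. This is onto, since
every semistable bundle has a nowhere vanishing section. If the extension with
class $\xi$ is not semistable, then some $\La(-D)\subset\La$ with $\deg D<d/2$
lifts to it. So $\xi$ lies in the kernel of $H\to H^1(\La^{-1}(D))$, which has
dimension $\deg D$. Such $\xi$ form a set of dimension at most $d-1$, hence of
codimension at least $g\ge2$ in $H$. Thus $\varphi^*$ embeds
$H^0(M;\co(k\Theta))$ in the space of forms $f$ of degree $kd/2$ on $H$. We
must identify the image.

Let $x\in X$ and $\xi\in H-\C\xi_x$. Push out the extension $\xi$ to
$0\to\co(x)\to E'\to\La\to0$. The subsheaves of $E'$ of colength one at $x$ are
parametrized by a projective line $\ell$, and all contain the canonical section
of $\co(x)$. One of them, $E_\infty$, contains $\co(x)$ itself. It is the
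extension $0\to\co(x)\to E_\infty\to\La(-x)\to0$ whose class is the image of
$\xi$ under the surjection $H\to H^1(\La^{-1}(2x))$. The others are the
extensions with classes $\xi+c\,\xi_x$, where $c$ is an affine coordinate on
$\ell$. The family over $\ell$ is the kernel of a surjection
$E'\to\co_{\{x\}\times\ell}(1)$, so $\Theta_k$ has degree $k$ on $\ell$.
Therefore {\em the section of $\Theta_k$ which $f$ defines over $\ell-\infty$
is regular at $\infty$ if and only if $f(\xi+c\,\xi_x)$ has degree $\le k$ in
$c$}.

Suppose that $f$ comes from $M$. For general $\xi$ the bundle $E_\infty$ is
semistable, by the dimension count above applied to $\La(-2x)$. So $f$ is
regular at $\infty$. The degree bound thus holds for general $\xi$, and hence
for all $\xi$. By \re{polar}, $f\in V_{k,k(d/2-1)}$.

Conversely, let $f\in V_{k,k(d/2-1)}$. \'Etale locally on $M^s$, form the
projective bundle $Q$ of pairs $(E,\sigma)$ with $\sigma\in\Pj H^0(E)$. The open
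set where $\sigma$ has no zero maps to $\Pj^\circ$, so on it $f$ gives a section
of the pullback of $\co(k\Theta)$. At a general point of any divisor in the
complement, $\sigma$ has just one simple zero $x$. Such a pair is a nonsplit
extension $0\to\co(x)\to E\to\La(-x)\to0$, so it is the point $\infty$ of some
line $\ell$ as above. A disc about $\infty$ in $\ell$ lifts to an arc in $Q$
which meets the divisor only at this point, and along which $f$ is bounded.
Hence $f$ has no pole along the divisor. It is therefore regular on $Q$, and so
constant on the projective fibres. Thus $f=\varphi^*s$ for a section $s$ over
$M^s$. If $s$ had a pole along a divisor of $M$, then $1/s$ would be regular
and zero at some point, and $f$ could not be regular at a point of $\Pj^\circ$
above it. Since $M$ is normal, $s$ extends to $M$. \fp

\begin{stmt}\label{ver}
If $kd$ is even, then
$$\dim H^0(M;\co(k\Theta))=\Big(\frac{k+2}2\Big)^{g-1}
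\sum_{j=1}^{k+1}\frac{(-1)^{d(j+1)}}{(\sin\frac{j\pi}{k+2})^{2g-2}}.$$
\end{stmt}

\pf. We follow Zagier's calculation in \cite{t}. Apply \re{main} with $m=k$
and $m+n=kd/2$, so that $h=0$ and $h'<0$. By \re{bert}, the dimension is the
residue at $0$ of
$$\frac{F(t)\,dt}t=\frac{(1-t^{k+1})^{d-2g+1}P(t)^g}
{(1-t^{k+2})(1-t)^{d+g-1}\,t^{kd/2}}\,\frac{dt}t.$$
The rational functions $z$, $A$ and $B$ are invariant under $t\mapsto1/t$. So
by \re{form} the residue at $\infty$ is the same as that at $0$. There is no
pole at $t=1$, because $P$ has a triple zero there. The remaining poles are at
$\zeta=e^{2\pi ij/(k+2)}$ for $1\le j\le k+1$. There
$P(\zeta)=(2k+4)(1-\zeta^{-1})$, so the residue is
$$-\frac{(2k+4)^g}{k+2}\,
\frac{(1-\zeta^{-1})^{d-g+1}}{(1-\zeta)^{d+g-1}\zeta^{kd/2}}
=-2(2k+4)^{g-1}\frac{(-1)^{d(j+1)}}{|1-\zeta|^{2g-2}}.$$
Since $|1-\zeta|=2\sin\frac{j\pi}{k+2}$ and the residues sum to zero, the
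formula follows. \fp

When $kd$ is odd, the terms $j$ and $k+2-j$ cancel. This agrees with the
convention of \cite{t} that the space is then zero.

\section{Relation with earlier work}

This appendix contains attributions only; nothing above depends on it.

Feigin and Stoyanovsky \cite{fs} introduced the spaces $W_{N,l}$ as duals of
principal subspaces in integrable $\widehat{\mathfrak{sl}}_2$-modules. In
\cite{sf} they realized conformal blocks as spaces of differentials on powers
of a curve, and the idea of working with symmetric sections that vanish at
collisions should be regarded as theirs. The same condition defines the quantum
Hall states of Read and Rezayi \cite{rr}, and the symmetrized products in
\re{span} are those of Cappelli, Georgiev and Todorov \cite{cgt}. Capparelli,
Lepowsky and Milas \cite{clm} obtained the dual of the sequence given by
\re{rho} and \re{span} from intertwining operators, and deduced the classical
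Rogers--Selberg $q$-difference equations for the characters. Our \re{rec} is
that system with $q=\ch K$. Since $(\ch K-1)^2=0$, first-order perturbation of
an eigenvector solves it exactly.

The link between vanishing at collisions and square-integrability is known from
work on the unitarity of conformal blocks in genus zero, by Ramadas \cite{r}
following ideas of Gaw\c{e}dzki, and by Looijenga and Varchenko \cite{lv}. The
exponents there have denominator $m+2$, where ours has $m+1$. The regions in
the proof of \re{power} are Hepp's sectors \cite{hepp}; one could instead quote
Musta\c{t}\u{a}'s formula for multiplier ideals of hyperplane arrangements
\cite{mu}. For $m=1$ the ideal $\cj_N$ is invertible, and Kodaira vanishing and
Riemann--Roch on $X_N$ suffice, as in the treatment of Laughlin states by
Klevtsov and Zvonkine \cite{kz}. Bertram \cite{b2} has also approached
vanishing for powers of $\mathcal I_X$ through singular $\Q$-divisors, but his
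lie on the blow-up of $\Pj H$ and are studied by resolving the secant varieties.

The function $F$ is Zagier's, and the substitution $z=t/r^2$ was suggested by
its form. The rational curves in \re{zero} take the place of the Abel--Jacobi
fibres used for the same purpose in \cite{t}, and the lines $\ell$ in \re{bert}
are the Hecke curves of Narasimhan and Ramanan \cite{nr}. The Verlinde formula
itself has many proofs, in much greater generality. A survey, and a simplified
proof by wall-crossing among moduli of parabolic bundles, are given by Szenes
and Trapeznikova \cite{st}.

What is offered as new is the proof of \re{main} by way of \re{van} and
\re{gen}. I have not seen these two arguments elsewhere, though I should add
that I know \cite{sf} only in outline.

\end{document}
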